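\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mr}{\mathrm{MR}}
\newcommand{\UH}{\mathcal{L}_2(U,H)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{|\!|\!|}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
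\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Wong--Zakai approximation with rough gradient noise]{Wong--Zakai Approximation and Support Theorem for Stochastic Evolution Equations with Rough Gradient Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Wong--Zakai theorem and a Stroock--Varadhan support theorem for quasilinear stochastic evolution equations in the critical variational setting. The noise may contain operators of gradient type that are skew-symmetric up to lower order terms. These operators need not be small, commute, or act on any space outside the Gelfand triple, and the embeddings of the triple need not be compact. Both theorems hold in the norm of the energy space. They apply to the 2D Navier--Stokes equations with no-slip boundary conditions on an arbitrary open set, with transport noise along divergence free vector fields that are merely bounded and measurable.
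\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about Stratonovich equations
\begin{equation}\label{eq:strat}
\dd u(t)=-A(t,u(t))\dd t+\sum_{k\ge1}b_k(u(t))\circ\mathrm{d}W_k(t),\qquad u(0)=u_0,
\end{equation}
in a Gelfand triple $(V,H,V^*)$. The drift belongs to the critical variational setting of Agresti and Veraar \cite{AV}. The noise coefficients have the form $b_k=S_k+G_k$, where $S_k\colon V\to H$ is linear and skew-symmetric and $G_k\colon H\to H$ may be nonlinear. The guiding example is the Navier--Stokes system with transport noise $S_ku=\Pi[(\sigma_k\cdot\nabla)u]$, where $\Pi$ is the Helmholtz projection.

Our goal is to answer two classical questions for \eqref{eq:strat}. The first goes back to Wong and Zakai \cite{WZ}: if the $W_k$ are replaced by regular approximations, do the solutions of the resulting random equations converge to $u$? A positive answer is the usual justification for modelling with Stratonovich noise. The second goes back to Stroock and Varadhan \cite{SV}: is the support of the law of $u$ the closure of the set of controlled trajectories?

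For noise coefficients that are smooth maps on $H$, both questions were answered by Chueshov and Millet \cite{CM} for 2D hydrodynamical systems; see \cite{MZ,KKM} for locally monotone drifts. For gradient noise, the known results need additional structure. Early works use commuting group generators \cite{BCF} or coefficients that are smooth in space \cite{Gy1,Gy2,GS}. The theory of unbounded rough drivers, surveyed in \cite{HHN}, gives a Wong--Zakai theorem for the 2D Navier--Stokes equations on the torus \cite{HLN}. It requires the noise operators to act on a scale of spaces, so that they can be applied repeatedly to a test function. Transport noise has also been derived from fast, spatially regular velocity fields, see \cite{FL,DP} and the recent papers \cite{DHM,LS,LT}.

There are two basic situations in which $S_k$ cannot be applied repeatedly. If $\sigma_k$ is not differentiable, then $S_k\varphi$ is in general not in $V$, however smooth $\varphi$ is. The same happens for smooth $\sigma_k$ in the presence of a no-slip wall, because $\Pi$ is nonlocal and does not preserve the boundary condition. In both situations the Stratonovich correction $\frac12\sum_kS_k^2$ makes sense as an operator from $V$ to $V^*$, and \eqref{eq:strat} is well-posed. To our knowledge, it has been open whether this is enough for a Wong--Zakai theorem or a support theorem. Theorems \ref{th:WZ} and \ref{th:support} show that it is.

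Our starting point is an idea from the proof of the large deviation principle by Theewis and Veraar \cite[Lem.\ 4.8, Prop.\ 4.9]{TV}. To pass to a weak limit in the control of the skeleton equation, they freeze the coefficient along the limiting solution and approximate it by simple tensors with values in $V$. This reduces the problem to weak convergence of scalar functions. A Gronwall argument with critical estimates then gives strong convergence, and no compact embedding is needed. Regularized white noise $\dot W^n$ is an unbounded sequence of controls, so their result does not apply to it. However, the products $\dot W_k^n(W_l-W_l^n)-\frac12\delta_{kl}$ are bounded and weakly null, and the idea can be applied to them. This takes
\begin{itemize}[label=$-$]
\item a construction of approximate solutions of the regularized equation near any It\^o process (Proposition \ref{prop:consistency}). If $h$ is the correlation time of the noise, the first order corrector is cut off at frequency $h^{-1/2}$. At this frequency the errors are bounded by the norms already available, and they vanish by dominated convergence;
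\item a stability estimate for the regularized equation that is uniform in $h$ (Proposition \ref{prop:stability}).
\end{itemize}
Correctors are a standard tool in diffusion approximation \cite{PSV} and are used for fluids in \cite{DP}. Smoothing at a scale tied to the time step is familiar from unbounded rough drivers \cite{HHN}. To deduce the support theorem we follow the Girsanov argument of \cite{Ma,Gy2,MS}.

The results cover, on bounded and unbounded domains,
\begin{itemize}[label=$-$]
\item the 2D Navier--Stokes equations with no-slip boundary conditions and bounded measurable transport fields, which need not vanish at, or be tangent to, the boundary;
\item the same equations with Lie transport noise along Lipschitz fields;
\item advection-diffusion equations with measurable coefficients in any dimension.
\end{itemize}
These examples are treated in Section \ref{sec:fluid}. Remark \ref{rem:scope} describes the limits of the results.

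\subsection*{Notation}
We fix a probability space $(\Omega,\F,\P)$ with a complete right-continuous filtration $(\F_t)$ and independent $(\F_t)$-Brownian motions $W_k$, $k\ge1$. They form a cylindrical Brownian motion $W$ in $U=\ell^2$, whose standard basis is $(e_k)$. A Hilbert--Schmidt operator $g\in\UH$ is identified with the sequence $g^k=ge_k$, and $\nn g\nn^2=\sum_k\|g^k\|_H^2$. We write $(\cdot,\cdot)$ for the inner product of $H$ and $\lb\cdot,\cdot\rb$ for the duality between $V^*$ and $V$. The norm of the complex interpolation space $V_\beta=[V^*,V]_\beta$ is $\|\cdot\|_\beta$. Dots denote time derivatives and primes denote Fr\'echet derivatives. The time variable is often omitted, and constants $C$ may change from line to line.

\section{Main results}\label{sec:main}

We first describe the drift and the noise. Then we introduce the regularizations and state the two theorems.

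\subsection{The critical variational setting}

Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of real separable Hilbert spaces, normalized so that $\|v\|_H\le\|v\|_V$. We fix $u_0\in H$. For $s\le T$ put
\begin{align*}
\Mr(s,T)&\coloneqq C([s,T];H)\cap L^2(s,T;V),\\
\Z(s,T)&\coloneqq\Mr(s,T)\times L^2(s,T;V^*)\times L^2(s,T;\UH),
\end{align*}
each equipped with the sum of the norms.

\begin{definition}
An \emph{It\^o triple} on $[s,T]$ is a triple $(u,a,g)$ of progressively measurable processes with paths in $\Z(s,T)$ such that a.s.
\[
u(t)=u(s)+\int_s^ta(r)\dd r+\int_s^tg(r)\dd W(r)\quad\text{in }V^*,\quad t\in[s,T].
\]
We abbreviate this by $\dd u=a\dd t+g\dd W$. Solutions of all equations below are understood in this sense.
\end{definition}

The conditions on the drift are those of \cite{AV}, in the form used in \cite{TV}.

\begin{assumption}\label{ass:drift}\leavevmode
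\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A(t,v)=A_0(t,v)v-F(t,v)-f(t)$, where $A_0\colon\R_+\times H\to\cL(V,V^*)$ and $F\colon\R_+\times V\to V^*$ are Borel measurable and $f\in L^2_{\rm loc}(\R_+;V^*)$.
\item For all $T,R>0$ there are $\theta,M>0$ such that, for $t\le T$, $\|x\|_H\le R$ and $v\in V$,
\[
\lb A_0(t,x)v,v\rb\ge\theta\|v\|_V^2-M\|v\|_H^2.
\]
\item There are finitely many $\rho_j\ge0$ and $\beta_j\in(\frac12,1)$ with $(2\beta_j-1)(\rho_j+1)\le1$, and for all $T,R>0$ there is a constant $C$, such that for $t\le T$ and $x,y,v\in V$ with $\|x\|_H,\|y\|_H\le R$,
\begin{gather*}
\|A_0(t,x)v\|_{V^*}\le C\|v\|_V,\qquad\|(A_0(t,x)-A_0(t,y))v\|_{V^*}\le C\|x-y\|_H\|v\|_V,\\
\|F(t,x)\|_{V^*}\le C\sum_j(1+\|x\|_{\beta_j}^{\rho_j+1}),\\
\|F(t,x)-F(t,y)\|_{V^*}\le C\sum_j(1+\|x\|_{\beta_j}^{\rho_j}+\|y\|_{\beta_j}^{\rho_j})\|x-y\|_{\beta_j}.
\end{gather*}
\item For all $T>0$ there are $\theta,M>0$ and $\phi\in L^2(0,T)$ such that, for $t\le T$ and $v\in V$,
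\[
\lb A(t,v),v\rb\ge\theta\|v\|_V^2-M\|v\|_H^2-|\phi(t)|^2.
\]
\end{enumerate}
\end{assumption}

We turn to the noise. Let $\X$ be the Banach space of pairs $b=(S,G)$ such that $S\in\cL(V,H)$, $(Sv,v)=0$ for all $v\in V$, $G\in C^2(H;H)$, and
\[
|b|\coloneqq\|S\|_{\cL(V,H)}+\|G(0)\|_H+\sup_{x\in H}\|G'(x)\|+\sup_{x\in H}\|G''(x)\|<\infty.
\]
We write $S_b,G_b$ for the components of $b$. The formula $\lb Sx,v\rb=-(x,Sv)$ extends $S$ to an operator from $H$ to $V^*$ with the same norm. Put $b(x)=Sx+G(x)$ and $b'(x)=S+G'(x)$. For $v\in V$ and $x\in H$ we then have
\begin{equation}\label{eq:bbounds}
\begin{gathered}
\|b(v)\|_H\le|b|(1+\|v\|_V),\qquad\|b(x)\|_{V^*}\le|b|(1+\|x\|_H),\\
\|b'(x)\|_{\cL(V,H)}\le|b|,\qquad\|b'(x)\|_{\cL(H,V^*)}\le|b|.
\end{gathered}
\end{equation}
Every $Q\in\cL(V,H)$ with $|(Qv,v)|\le C\|v\|_H^2$ is of the form $S+G$, since by polarization its symmetric part extends to a bounded operator on $H$.

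\begin{assumption}\label{ass:noise}
We have $b_k=(S_k,G_k)\in\X$ for $k\ge1$, and there is a constant $\Lambda$ such that for $v\in V$ and $x,\tilde x,y\in H$,
\begin{gather*}
\sum_k\|S_kv\|_H^2\le\Lambda^2\|v\|_V^2,\qquad\sum_k\big(\|G_k'(x)y\|_H^2+\|G_k'(x)^*y\|_H^2\big)\le\Lambda^2\|y\|_H^2,\\
\sum_k\|G_k(0)\|_H^2\le\Lambda^2,\qquad\sum_k\|(G_k'(x)-G_k'(\tilde x))^*y\|_H^2\le\Lambda^2\|x-\tilde x\|_H^2\|y\|_H^2.
\end{gather*}
\end{assumption}

Let $(\gamma_k)$ be independent standard Gaussian variables. We call $(b_k)$ \emph{$\gamma$-summable} if $\sum_k\gamma_kb_k$ converges in $L^2(\Omega;\X)$. This holds for finite sequences and, more generally, if $\sum_k|b_k|<\infty$. For a $\gamma$-summable sequence put
\[
\Lambda_\ell\coloneqq\Big\|\sum_{k>\ell}\gamma_kb_k\Big\|_{L^2(\Omega;\X)},\qquad\ell\ge0,
\]
so that $\Lambda_\ell\to0$. For every $Q\in\cL(\X,H)$,
\begin{equation}\label{eq:square}
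\sum_k\|Qb_k\|_H^2=\E\Big\|Q\sum_k\gamma_kb_k\Big\|_H^2\le\Lambda_0^2\|Q\|^2.
\end{equation}
In particular, $\gamma$-summability implies Assumption \ref{ass:noise}.

For $v\in V$, $x\in H$ and $g\in\UH$ define
\[
B(v)\coloneqq(b_k(v))_{k\ge1},\qquad D(x)g\coloneqq\sum_kb_k'(x)g^k,\qquad\cC(v)\coloneqq D(v)B(v).
\]
Under Assumption \ref{ass:noise}, $B\colon V\to\UH$ is Lipschitz. Moreover,
\begin{equation}\label{eq:Ddual}
\lb D(x)g,v\rb=\sum_k\big(g^k,G_k'(x)^*v-S_kv\big),
\end{equation}
so the series for $D(x)g$ converges in $V^*$ and
\begin{equation}\label{eq:Dbounds}
\|D(x)g\|_{V^*}\le2\Lambda\nn g\nn,\qquad\|(D(x)-D(\tilde x))g\|_{V^*}\le\Lambda\|x-\tilde x\|_H\nn g\nn.
\end{equation}
For $I\subset\N$ we write $B_I,D_I,\cC_I$ for the maps associated with $(\one_I(k)b_k)_k$, and we use the subscripts $\le m$ and $>m$ in the obvious way. Note that $\cC_I(v)=D(v)B_I(v)$. As usual, \eqref{eq:strat} stands for the It\^o equation
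\begin{equation}\label{eq:ito}
\dd u=\big(-A(t,u)+\tfrac12\cC(u)\big)\dd t+B(u)\dd W,\qquad u(0)=u_0.
\end{equation}
It has a unique global solution by Lemma \ref{lem:itoform} below.

\subsection{Statement of the main results}

\begin{definition}\label{def:reg}
A \emph{regularization} consists of numbers $h_n\in(0,1]$ and $s_n\ge0$, both tending to zero, and Borel functions $K_n(t,r)$, $0\le r\le t$, such that for some constant $\kappa$,
\[
|K_n(t,r)|\le\kappa h_n^{-1}e^{-(t-r)/h_n},\qquad\int_r^\infty K_n(t,r)\dd t=1.
\]
We let $\dot W_k^n$ be a predictable version of $t\mapsto\int_0^tK_n(t,r)\dd W_k(r)$.
\end{definition}

For $n,m\in\N$, the \emph{Wong--Zakai approximation} $u_{n,m}$ is the pathwise solution of
\begin{equation}\label{eq:WZ}
\dot u_{n,m}(t)=-A(t,u_{n,m}(t))+\sum_{k\le m}b_k(u_{n,m}(t))\dot W_k^n(t+s_n),\qquad u_{n,m}(0)=u_0.
\end{equation}
It exists and is unique by Lemma \ref{lem:pathwise}. If $(b_k)$ is $\gamma$-summable, then $\sum_k\dot W_k^nb_k$ converges in $L^2(\Omega\times(0,T);\X)$ for every $T$, and we also allow $m=\infty$.

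The shift $s_n$ admits approximations that are not adapted. The standard examples are
\begin{itemize}[label=$-$]
\item piecewise linear interpolation: $K_n(t,r)=h_n^{-1}\one_{\{\lfloor t/h_n\rfloor=\lfloor r/h_n\rfloor+1\}}$ and $s_n=h_n$ (the choice $s_n=0$ gives the delayed interpolation);
\item mollification by a bounded function $\varrho$ with integral one and support in $[-1,1]$: $K_n(t,r)=h_n^{-1}\varrho((t-r)/h_n-1)$ and $s_n=h_n$;
\item Ornstein--Uhlenbeck noise: $K_n(t,r)=h_n^{-1}e^{-(t-r)/h_n}$ and $s_n=0$.
\end{itemize}

\begin{theorem}[Wong--Zakai approximation]\label{th:WZ}
Let Assumptions \ref{ass:drift} and \ref{ass:noise} hold, let $u$ be the solution of \eqref{eq:ito}, and let $T>0$. For every regularization the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(b_k)$ is $\gamma$-summable, then $u_{n,m_n}\to u$ in probability in $\Mr(0,T)$ for every sequence $m_n\to\infty$ in $\N\cup\{\infty\}$. In particular, $u_{n,\infty}\to u$.
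\item In general, $\displaystyle\lim_{m\to\infty}\limsup_{n\to\infty}\E\big[1\wedge\|u_{n,m}-u\|_{\Mr(0,T)}\big]=0$.
\end{enumerate}
\end{theorem}

For $m\in\N$ and $\psi\in L^2(0,T;\R^m)$, let $u^\psi$ be the solution of
\begin{equation}\label{eq:control}
\dot u^\psi=-A(t,u^\psi)+\sum_{k\le m}b_k(u^\psi)\psi_k(t),\qquad u^\psi(0)=u_0.
\end{equation}

\begin{theorem}[Support theorem]\label{th:support}
Let Assumptions \ref{ass:drift} and \ref{ass:noise} hold and let $T>0$. The support of the law of the solution $u$ of \eqref{eq:ito} on $\Mr(0,T)$ is the closure in $\Mr(0,T)$ of
\[
\big\{u^\psi:m\in\N,\ \psi\in L^2(0,T;\R^m)\big\}.
\]
\end{theorem}

Consequently, the support of the law of $u(T)$ in $H$ is the closure of the reachable set of \eqref{eq:control} at time $T$.

\begin{remark}\label{rem:scope}
We do not obtain a rate of convergence, and without $\gamma$-summability we prove only the iterated limit in Theorem \ref{th:WZ}(ii). Noise operators with an unbounded symmetric part are not treated. The condition $G_k\in C^2(H;H)$ excludes nonlinear Nemytskii operators on $L^2$.
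\end{remark}

\section{Well-posedness of the limiting and the regularized equations}\label{sec:wp}

In this section we check that \eqref{eq:ito}, \eqref{eq:WZ} and \eqref{eq:control} are well-posed, and we isolate the two estimates on the coefficients that are needed later.

\subsection{The limiting equation}

Let $\Sigma(v)=\Sigma_0v+\Sigma_1(v)$, where $\Sigma_0\in\cL(V,\UH)$ and $\Sigma_1\colon H\to\UH$ is Lipschitz. We call $(A,\Sigma)$ \emph{admissible} if Assumption \ref{ass:drift} holds with $\frac12\nn\Sigma_0v\nn^2$ subtracted from the left-hand side in (2) and $\frac12\nn\Sigma(v)\nn^2$ subtracted from the left-hand side in (4).

Part (a) of the next theorem is a special case of \cite[Th.\ 3.5]{AV}, see also \cite[Th.\ 2.3]{TV}. Part (b) is \cite[Lem.\ 4.6]{TV} with $\eps=1$. The proof of that lemma shows that $x$ has the law of $u$ under a measure equivalent to $\P$.

\begin{theorem}\label{th:known}
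Let $(A,\Sigma)$ be admissible and let $T>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The equation $\dd u=-A(t,u)\dd t+\Sigma(u)\dd W$, $u(0)=u_0$, has a unique solution on $[0,T]$.
\item Let $\varphi$ be a predictable $U$-valued process such that $\|\varphi\|_{L^2(0,T;U)}$ is bounded by a constant. Then there is an adapted process $x$ with paths in $\Mr(0,T)$ such that
\[
x(t)=u_0+\int_0^t\big(-A(r,x)+\Sigma(x)\varphi\big)\dd r+\int_0^t\Sigma(x)\dd W,
\]
and the laws of $x$ and $u$ on $\Mr(0,T)$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:mono}
Let $(A,\Sigma)$ be admissible. For $T,R>0$ there are $\theta,C>0$, depending only on the constants in the definition of admissibility, such that
\begin{gather}
2\lb A(t,x)-A(t,y),w\rb-\nn\Sigma(x)-\Sigma(y)\nn^2\ge\theta\|w\|_V^2-C(1+\|x\|_V^2+\|y\|_V^2)\|w\|_H^2,\label{eq:S1}\\
\|A(t,x)-A(t,y)\|_{V^*}+\nn\Sigma(x)-\Sigma(y)\nn\le C\|w\|_V+C(1+\|x\|_V+\|y\|_V)\|w\|_H\label{eq:S2}
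\end{gather}
whenever $t\le T$, $x,y\in V$, $\|x\|_H,\|y\|_H\le R$ and $w=x-y$.
\end{lemma}

\begin{proof}
We use the critical estimate from the proof of \cite[Lem.\ 3.8(v)]{TV}. The interpolation inequality $\|v\|_\beta\le C\|v\|_H^{2-2\beta}\|v\|_V^{2\beta-1}$, Young's inequality and $(2\beta_j-1)\rho_j\le2-2\beta_j$ give, for every $\eps>0$,
\[
\|F(t,x)-F(t,y)\|_{V^*}\le\eps\|w\|_V+C_\eps(1+\|x\|_V+\|y\|_V)\|w\|_H.
\]
Since $\|(A_0(t,x)-A_0(t,y))y\|_{V^*}\le C\|y\|_V\|w\|_H$, a bound of the same form holds for $A(t,x)-A(t,y)-A_0(t,x)w$. Also $\nn\Sigma(x)-\Sigma(y)-\Sigma_0w\nn\le C\|w\|_H$. This proves \eqref{eq:S2}. For \eqref{eq:S1}, combine these bounds with the coercivity of $(A_0,\Sigma_0)$, take $\eps$ small and apply Young's inequality.
\end{proof}

\begin{lemma}\label{lem:itoform}
Under Assumptions \ref{ass:drift} and \ref{ass:noise}, the pair $(A-\frac12\cC_I,B_I)$ is admissible for every $I\subset\N$, with constants independent of $I$. In particular, \eqref{eq:ito} has a unique global solution.
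\end{lemma}

\begin{proof}
Put $\Sigma_0v=(\one_I(k)S_kv)_k$ and $\Sigma_1(x)=(\one_I(k)G_k(x))_k$. Then $\Sigma_1$ is Lipschitz with constant $\Lambda$. The drift $A-\frac12\cC_I$ has the form in Assumption \ref{ass:drift}(1), with $A_0(t,x)-\frac12D(x)\Sigma_0$ and $F(t,v)+\frac12D(v)\Sigma_1(v)$ in place of $A_0$ and $F$. By \eqref{eq:Dbounds}, condition (3) holds once we add the exponents $(\rho,\beta)=(0,\frac34)$. By \eqref{eq:Ddual},
\begin{align*}
\lb D(x)\Sigma_0v,v\rb+\nn\Sigma_0v\nn^2&=\sum_{k\in I}(S_kv,G_k'(x)^*v)\le\Lambda^2\|v\|_V\|v\|_H,\\
\lb\cC_I(v),v\rb+\nn B_I(v)\nn^2&=\sum_{k\in I}(b_k(v),G_k'(v)^*v+G_k(v))\le C(1+\|v\|_V)(1+\|v\|_H).
\end{align*}
The two coercivity conditions now follow from Young's inequality.
\end{proof}

\subsection{The regularized equation}

Equations \eqref{eq:WZ} and \eqref{eq:control} are both of the form
\begin{equation}\label{eq:pathwise}
\dot x(t)=-A(t,x(t))+\zeta(t)(x(t)),\qquad x(0)=u_0,
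\end{equation}
with $\zeta\in L^2(0,T;\X)$. We abbreviate the last term by $\zeta(x)$. By \eqref{eq:bbounds} it belongs to $L^2(0,T;V^*)$ if $x\in\Mr(0,T)$.

\begin{lemma}\label{lem:pathwise}
Let Assumption \ref{ass:drift} hold. If $\zeta\colon\R_+\to\X$ is bounded and strongly measurable, then $A-\zeta$ satisfies Assumption \ref{ass:drift}. For every $\zeta\in L^2(0,T;\X)$, equation \eqref{eq:pathwise} has a unique solution $\cS(\zeta)\in\Mr(0,T)$, and $\cS\colon L^2(0,T;\X)\to\Mr(0,T)$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
For the first claim, replace $A_0$ by $A_0-S_\zeta$ and $F$ by $F+G_\zeta$, and use $(S_\zeta v,v)=0$. By Theorem \ref{th:known}(a) with $\Sigma=0$, equation \eqref{eq:pathwise} is solvable for bounded $\zeta$.

Let $\zeta\in L^2(0,T;\X)$. We have $(\zeta(x),x)\le|\zeta|(1+\|x\|_H)\|x\|_H$. Hence \eqref{eq:energy}, Assumption \ref{ass:drift}(4) and Gronwall's lemma bound every solution in $\Mr(0,T)$ in terms of $\|\zeta\|_{L^2(0,T;\X)}$. Let $x_1,x_2$ be solutions for $\zeta_1,\zeta_2$ and put $w=x_1-x_2$. Skew-symmetry gives
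\[
(\zeta_1(x_1)-\zeta_2(x_2),w)\le|\zeta_1|\|w\|_H^2+|\zeta_1-\zeta_2|(1+\|x_2\|_V)\|w\|_H.
\]
Together with \eqref{eq:S1} this yields
\[
\tfrac{\mathrm d}{\mathrm dt}\|w\|_H^2+\theta\|w\|_V^2\le C\big(1+|\zeta_1|+\|x_1\|_V^2+\|x_2\|_V^2\big)\|w\|_H^2+|\zeta_1-\zeta_2|^2.
\]
Gronwall's lemma gives uniqueness and the Lipschitz estimate. In particular, $\cS(\zeta\one_{\{|\zeta|\le N\}})$ converges in $\Mr(0,T)$ as $N\to\infty$. By \eqref{eq:S2} and \eqref{eq:bbounds}, the limit solves \eqref{eq:pathwise}.
\end{proof}

By uniqueness, $\cS(\zeta)|_{[0,t]}$ is a continuous function of $\zeta|_{[0,t]}$ alone.

\section{Proofs of the main results}\label{sec:proofs}

In Subsections \ref{ss:noise}--\ref{ss:stability} we fix $T>0$, a regularization, a $\gamma$-summable sequence $(b_k)$ and finite integers $m_n\to\infty$. We write $h=h_n$ and $P=P_{h_n}$, where $P_h$ are the spectral projections of Lemma \ref{lem:proj}.

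\subsection{Estimates for the regularized noise}\label{ss:noise}

Define
\[
Y_k^n(t)\coloneqq W_k(t)-\int_0^t\dot W_k^n(r)\dd r,\qquad\zeta_n\coloneqq\sum_{k\le m_n}\dot W_k^nb_k,\qquad\eta_n\coloneqq\sum_{k\le m_n}Y_k^nb_k.
\]
Let $\zeta_{n,\ell}$ and $\eta_{n,\ell}$ be the corresponding sums over $\ell<k\le m_n$, and put
\[
\xi_{n,\ell}\coloneqq h^{1/2}|\zeta_{n,\ell}|+h^{-1/2}|\eta_{n,\ell}|,\qquad\xi_n\coloneqq\xi_{n,0}.
\]
By the stochastic Fubini theorem, $Y_k^n(t)=\int_0^t\big(\int_t^\infty K_n(t',r)\dd t'\big)\dd W_k(r)$. Thus each of the processes $h^{1/2}\dot W_k^n$ and $h^{-1/2}Y_k^n$ is a Wiener integral whose kernel is bounded by $\kappa h^{-1/2}e^{-(t-r)/h}$. If $Z,\tilde Z$ are any two of these jointly Gaussian processes, then
\begin{equation}\label{eq:cov}
|\E Z(t)\tilde Z(r)|\le\kappa^2e^{-|t-r|/h}.
\end{equation}

\begin{lemma}\label{lem:noise}
For $q\in[1,\infty)$ there is a constant $C_q$ such that $\|\xi_{n,\ell}(t)\|_{L^q(\Omega)}\le C_q\Lambda_\ell$ for all $n,\ell,t$. Moreover, $\sup_{t\le T}|\eta_n(t)|\to0$ in probability.
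\end{lemma}

\begin{proof}
For fixed $t$, the variables $h^{1/2}\dot W_k^n(t)$, $k\ge1$, are independent centred Gaussians with a common variance of at most $\kappa^2$. The same holds for $h^{-1/2}Y_k^n(t)$. By the conditional Jensen inequality, $\|\sum_{\ell<k\le m}\gamma_kb_k\|_{L^2(\Omega;\X)}\le\Lambda_\ell$. The first claim follows because all $L^q$-norms of Gaussian sums in a Banach space are equivalent (the Kahane--Khintchine inequality, \cite[Ch.\ 6]{HNVW}).

For $t\in[jh,(j+1)h]$ we have
\[
|\eta_n(t)|\le|\eta_n(jh)|+\Big|\sum_{k\le m_n}(W_k(t)-W_k(jh))b_k\Big|+\int_{jh}^{(j+1)h}|\zeta_n(r)|\dd r.
\]
By the first claim and Doob's inequality, the supremum of the right-hand side over this interval has $L^4(\Omega)$-norm at most $Ch^{1/2}$. Summing over $j$ gives $\E\sup_{t\le T}|\eta_n(t)|^4\le C(T+1)h$.
\end{proof}

\subsection{Weakly null oscillations with frozen coefficients}\label{ss:weak}

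The main error term in our construction will be $\zeta_n'(v)\eta_n(v)-\frac12\cC(v)$ for a fixed process $v$. It does not tend to zero in norm. We show that, up to a small error, it is the time derivative of a process of size $o(h^{1/2})$.

\begin{definition}\label{def:negl}
A sequence $(r_n)$ of processes with paths in $L^2(0,T;V^*)$ is \emph{negligible} if there are adapted processes $z_n$ with paths in $W^{1,2}(0,T;V)$ such that
\[
\|z_n\|_{C([0,T];V)}+h_n^{-1/2}\|z_n\|_{L^8(0,T;V)}+\|r_n-\dot z_n\|_{L^2(0,T;V^*)}\to0\quad\text{in probability}.
\]
\end{definition}

We will use the following diagonal principle. If $c_{j,n}\ge0$ and $\lim_j\limsup_nc_{j,n}=0$, then $\inf_jc_{j,n}\to0$, so $c_{j(n),n}\to0$ for suitable $j(n)$. Negligible sequences form a vector space. By the diagonal principle, $(r_n)$ is negligible whenever there are negligible sequences $(r_n^j)_n$ with
\begin{equation}\label{eq:closed}
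\lim_{j\to\infty}\limsup_{n\to\infty}\E\big[1\wedge\|r_n-r_n^j\|_{L^2(0,T;V^*)}\big]=0.
\end{equation}

The next lemma plays the role of \cite[Lem.\ 4.8]{TV}. As there, a uniform bound and a density argument reduce the claim to a scalar one.

\begin{lemma}\label{lem:weak}
Let $v$ be adapted with paths in $C([0,T];V)$. Then $r_n\coloneqq\zeta_n'(v)\eta_n(v)-\frac12\cC(v)$ is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: the scalar case.} Fix $k,l$ and put
\[
\pi_n=\pi_n^{kl}\coloneqq\dot W_k^nY_l^n-\tfrac12\delta_{kl},\qquad\lambda\coloneqq h^{3/4},\qquad\alpha_n(t)\coloneqq\int_0^te^{-(t-r)/\lambda}\pi_n(r)\dd r.
\]
Each moment of $\pi_n(t)$ is bounded uniformly in $n$ and $t$. By the Minkowski and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:alpha1}
\|\alpha_n(t)\|_{L^8(\Omega)}\le C\lambda,\qquad\E\sup_{t\le T}|\alpha_n(t)|^2\le\lambda\,\E\|\pi_n\|_{L^2(0,T)}^2\le C\lambda.
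\end{equation}
If $k\ne l$, then $\E\pi_n=0$. If $k=l$, It\^o's formula for $(Y_k^n)^2$ gives $\int_0^t\E\pi_n(r)\dd r=-\frac12\E Y_k^n(t)^2$. In both cases $|\int_0^t\E\pi_n\dd r|\le Ch$, and integration by parts yields $|\E\alpha_n(t)|\le Ch$. By Wick's formula and \eqref{eq:cov}, $|\mathrm{Cov}(\pi_n(t),\pi_n(r))|\le Ce^{-|t-r|/h}$. Hence $\mathrm{Var}\,\alpha_n(t)\le Ch\lambda$. Since $\pi_n-\dot\alpha_n=\alpha_n/\lambda$, we obtain
\begin{equation}\label{eq:alpha2}
\E\|\pi_n-\dot\alpha_n\|_{L^2(0,T)}^2\le C\lambda^{-2}(h\lambda+h^2)\le Ch^{1/4}.
\end{equation}

\emph{Step 2: frozen coefficients.} Let $c$ be adapted with paths in $C^1([0,T];V)$, and put $z_n=\alpha_nc$. Then $\pi_nc-\dot z_n=(\pi_n-\dot\alpha_n)c-\alpha_n\dot c$. By \eqref{eq:alpha1} and \eqref{eq:alpha2}, $(\pi_nc)$ is negligible.

If $c$ is adapted with paths in $C([0,T];V^*)$, put $c_j(t)=jP_{1/j}\int_{t-1/j}^tc(r\vee0)\dd r$. These processes are adapted, have paths in $C^1([0,T];V)$, and converge a.s.\ to $c$ in $C([0,T];V^*)$. We have
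\[
\|\pi_n(c-c_j)\|_{L^2(0,T;V^*)}\le\|\pi_n\|_{L^2(0,T)}\|c-c_j\|_{C([0,T];V^*)},
\]
and the first factor is bounded in $L^2(\Omega)$. By \eqref{eq:closed}, $(\pi_nc)$ is negligible.

\emph{Step 3: the tail of the noise.} By Step 2, $r_n^\ell\coloneqq\sum_{k,l\le\ell}\pi_n^{kl}\,b_k'(v)b_l(v)$ is negligible for every $\ell$. If $m_n\ge\ell$, then
\[
r_n-r_n^\ell=\zeta_{n,\ell}'(v)\eta_n(v)+(\zeta_n-\zeta_{n,\ell})'(v)\eta_{n,\ell}(v)-\tfrac12\cC_{>\ell}(v).
\]
Therefore \eqref{eq:bbounds} and \eqref{eq:Dbounds} give
\[
\|r_n-r_n^\ell\|_{V^*}\le(1+\|v\|_V)\,\xi_{n,\ell}(2\xi_n+\xi_{n,\ell})+\Lambda\nn B_{>\ell}(v)\nn.
\]
Lemma \ref{lem:noise} and dominated convergence show that \eqref{eq:closed} holds.
\end{proof}

\subsection{Approximate solutions of the regularized equation}\label{ss:consistency}

The next result does not involve the drift $A$. It says that every It\^o process is close to one that contains the term $\zeta_n(\cdot)\dd t$, and it identifies the corresponding change of the coefficients.

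\begin{proposition}\label{prop:consistency}
Let $(u,a,g)$ be an It\^o triple on $[0,T]$. There are progressively measurable processes $(y_n,a_n,g_n)$ with paths in $\Z(0,T)$ such that
\begin{equation}\label{eq:yn}
\dd y_n=\big(a_n+\zeta_n(y_n)\big)\dd t+g_n\dd W
\end{equation}
and, in probability in $\Z(0,T)$,
\[
(y_n,a_n,g_n)\to\Gamma(u,a,g)\coloneqq\big(u,\ a-D(u)g+\tfrac12\cC(u),\ g-B(u)\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to regular triples.} Call an It\^o triple $(v,a,g)$ regular if $v(0)\in V$ and the processes $a$ and $g$ are uniformly bounded in $V$ and $\cL_2(U,V)$, respectively. Then $v$ has paths in $C([0,T];V)$.

Every It\^o triple is a limit of regular ones in probability in $\Z(0,T)$. Indeed, $(P_\delta u,P_\delta a,P_\delta g)\to(u,a,g)$ a.s.\ as $\delta\downarrow0$. For fixed $\delta$, multiply $P_\delta a$ and $P_\delta g$ by the indicator of $\{\|a\|_{V^*}+\nn g\nn\le N\}$ and integrate from $P_\delta u(0)$. This gives regular triples that converge in probability to $(P_\delta u,P_\delta a,P_\delta g)$ as $N\to\infty$.

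By \eqref{eq:Dbounds}, $\Gamma$ is continuous on $\Z(0,T)$. The diagonal principle therefore reduces the proposition to a regular triple $(v,a,g)$.

\emph{Step 2: construction.} Let $r_n$ be as in Lemma \ref{lem:weak} and let $z_n$ be as in Definition \ref{def:negl}. Put
\[
p_n\coloneqq P\eta_n(v)+z_n,\qquad y_n\coloneqq v-p_n.
\]
Each $b_k\colon V\to H$ is of class $C^2$, and $\dd Y_k^n=\dd W_k-\dot W_k^n\dd t$. By It\^o's formula,
\begin{align*}
\dd[\eta_n(v)]={}&\Big(-\zeta_n(v)+D_{\le m_n}(v)g+\eta_n'(v)a+\tfrac12\sum_jG_{\eta_n}''(v)[g^j,g^j]\Big)\dd t\\
&+\big(B_{\le m_n}(v)+\eta_n'(v)g\big)\dd W.
\end{align*}
By Taylor's formula, $\zeta_n(y_n)=\zeta_n(v)-\zeta_n'(v)p_n+R_n$ with $\|R_n\|_H\le\frac12|\zeta_n|\|p_n\|_H^2$. Writing $p_n=\eta_n(v)-(1-P)\eta_n(v)+z_n$, we find that \eqref{eq:yn} holds with
\begin{align}
g_n&=g-PB_{\le m_n}(v)-P\eta_n'(v)g,\label{eq:gn}\\
a_n&=a-PD_{\le m_n}(v)g+\tfrac12\cC(v)+(r_n-\dot z_n)+E_n^1+E_n^2+E_n^3-R_n,\label{eq:an}
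\end{align}
where
\begin{gather*}
E_n^1=-(1-P)\zeta_n(v),\qquad E_n^2=\zeta_n'(v)\big[z_n-(1-P)\eta_n(v)\big],\\
E_n^3=-P\eta_n'(v)a-\tfrac12P\sum_jG_{\eta_n}''(v)[g^j,g^j].
\end{gather*}

\emph{Step 3: the cut-off errors.} Put $M_v=1+\|v\|_{C([0,T];V)}$ and define random seminorms on $\X$ by
\[
N_n(b)\coloneqq\sup_{t\le T}\Big(\|(1-P)b(v(t))\|_H+h^{1/2}\|Pb(v(t))\|_V\Big).
\]
For fixed $b$, the set $\{b(v(t)):t\le T\}$ is a.s.\ compact in $H$. By Lemma \ref{lem:proj}, $N_n(b)\le2M_v|b|$ and $N_n(b)\to0$ a.s. Let
\[
\nu_n(t)\coloneqq h^{1/2}N_n(\zeta_n(t))+h^{-1/2}N_n(\eta_n(t)).
\]
For $m_n\ge\ell$ we have
\[
\nu_n\le\sum_{k\le\ell}\big(h^{1/2}|\dot W_k^n|+h^{-1/2}|Y_k^n|\big)N_n(b_k)+2M_v\,\xi_{n,\ell}.
\]
Let $n\to\infty$ and then $\ell\to\infty$. By \eqref{eq:cov} and Lemma \ref{lem:noise},
\begin{equation}\label{eq:nu}
\|\nu_n\|_{L^4(0,T)}\to0\quad\text{in probability}.
\end{equation}

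\emph{Step 4: convergence.} All limits in this step are in probability. We have
\[
\|p_n\|_H\le M_v|\eta_n|+\|z_n\|_V,\qquad\|p_n\|_V\le\nu_n+\|z_n\|_V.
\]
Hence $y_n\to v$ in $\Mr(0,T)$. By \eqref{eq:bbounds} and Lemma \ref{lem:proj}, pointwise in time,
\begin{align*}
\|E_n^1\|_{V^*}&\le h^{1/2}\|(1-P)\zeta_n(v)\|_H\le\nu_n,\\
\|E_n^2\|_{V^*}&\le\xi_n\big(h^{-1/2}\|z_n\|_V+\nu_n\big),\\
\|E_n^3\|_H+\nn P\eta_n'(v)g\nn&\le C|\eta_n|,\\
\|R_n\|_H&\le h^{1/2}\xi_n\big(M_v^2\xi_n^2+h^{-1}\|z_n\|_V^2\big).
\end{align*}
Here $C$ depends on the bounds for $a$ and $g$. The four right-hand sides tend to zero in $L^2(0,T)$, by H\"older's inequality, Lemma \ref{lem:noise}, \eqref{eq:nu} and the choice of $z_n$. Also $r_n-\dot z_n\to0$ in $L^2(0,T;V^*)$. Finally, dominated convergence and \eqref{eq:Dbounds} give $PB_{\le m_n}(v)\to B(v)$ in $L^2(0,T;\UH)$ and $PD_{\le m_n}(v)g\to D(v)g$ in $L^2(0,T;V^*)$. The claim follows from \eqref{eq:gn} and \eqref{eq:an}.
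\end{proof}

\subsection{Uniform stability}\label{ss:stability}

We now show that an approximate solution stays close to the true one, although $\zeta_n$ is of size $h^{-1/2}$. The skew-symmetric part of $\zeta_n$ drops out of the energy balance. The remaining part is removed by a correction of the energy.

\begin{proposition}\label{prop:stability}
Let $t_n\in[0,T)$. Let $(A_n,\Sigma_n)$ be measurable maps that satisfy \eqref{eq:S1} and \eqref{eq:S2} for $t\in[t_n,T]$ and every $R$, with constants independent of $n$. Suppose that on $[t_n,T]$
\begin{align*}
\dd x_n&=\big(-A_n(t,x_n)+\zeta_n(x_n)+d_n\big)\dd t+\Sigma_n(x_n)\dd W,\\
\dd y_n&=\big(a_n+\zeta_n(y_n)\big)\dd t+g_n\dd W,
\end{align*}
and that $\|(y_n,a_n,g_n)\|_{\Z(t_n,T)}$ is bounded in probability. Put
\[
\bar f_n\coloneqq a_n+A_n(\cdot,y_n)-d_n,\qquad\bar g_n\coloneqq g_n-\Sigma_n(y_n),
\]
and suppose that
\[
\|x_n(t_n)-y_n(t_n)\|_H+\|\bar f_n\|_{L^2(t_n,T;V^*)}+\|\bar g_n\|_{L^2(t_n,T;\UH)}\to0\quad\text{in probability}.
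\]
Then $\|x_n-y_n\|_{\Mr(t_n,T)}\to0$ in probability.
\end{proposition}

\begin{proof}
We drop the index $n$ and write $s=t_n$ and $w=x-y$. Then
\[
\dd w=\big(\alpha+\zeta(x)-\zeta(y)\big)\dd t+q\dd W,\quad\alpha\coloneqq A(y)-A(x)-\bar f,\quad q\coloneqq\Sigma(x)-\Sigma(y)-\bar g.
\]

\emph{Step 1: localization.} Consider the continuous, adapted, non-decreasing processes
\begin{align*}
\Theta(t)&\coloneqq\|(y,a,g)\|_{\Z(s,t)}+\|\xi\|_{L^4(s,t)},\\
\Delta(t)&\coloneqq\|w(s)\|_H+\|\bar f\|_{L^2(s,t;V^*)}+\|\bar g\|_{L^2(s,t;\UH)}+\sup_{r\le t}|\eta(r)|.
\end{align*}
By the hypotheses and Lemma \ref{lem:noise}, $\Theta(T)$ is bounded in probability and $\Delta(T)\to0$ in probability. Fix $R\ge1$ and $\eps\in(0,\frac14]$, and let
\[
\tau\coloneqq T\wedge\inf\big\{t\in[s,T]:\|w\|_{\Mr(s,t)}\ge1\text{ or }\Theta(t)\ge R\text{ or }\Delta(t)\ge\eps\big\}.
\]
We work on the event $\Omega_0=\{\Theta(s)<R,\ \Delta(s)<\eps\}\in\F_s$ and on the interval $[s,\tau]$. There $\|w\|_H\le1$, $\|x\|_H,\|y\|_H\le R+1$ and $|\eta|\le\eps$. Below, $\theta$ and $C$ may depend on $R$, but not on $n$ or $\eps$. Put
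\[
\mu\coloneqq\big(1+\xi^4+\|x\|_V^2+\|y\|_V^2+\|a\|_{V^*}^2+\nn g\nn^2\big)^{1/2},\qquad\chi\coloneqq\mu\|w\|_H+\|\bar f\|_{V^*}+\nn\bar g\nn.
\]
Then $\xi\le\mu$, $\xi^2\le\mu$ and $\int_s^\tau(\mu^2+\chi^2)\dd t\le C$. From \eqref{eq:S2} and \eqref{eq:S1} we get
\begin{align}
\|\alpha\|_{V^*}+\nn q\nn&\le C(\|w\|_V+\chi),\label{eq:alphaq}\\
2\lb\alpha,w\rb+\nn q\nn^2&\le-\theta\|w\|_V^2+C\chi(\|w\|_V+\chi).\label{eq:diss}
\end{align}

\emph{Step 2: the corrected energy.} For $b\in\X$ define $\Psi_b\in C^2(H\times H)$ by
\[
\Psi_b(y,w)\coloneqq\big(G_b(y+w)-G_b(y),w\big).
\]
This function is linear in $b$. Direct differentiation gives
\begin{equation}\label{eq:Psi}
|\Psi_b|\le|b|\|w\|_H^2,\qquad\|\partial_y\Psi_b\|_H\le|b|\|w\|_H^2,\qquad\|\partial_w\Psi_b\|_H\le2|b|\|w\|_H,
\end{equation}
and $\|\Psi_b''\|\le6|b|$ when $\|w\|_H\le1$. Since $(S_\zeta w,w)=0$, formula \eqref{eq:energy} reads
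\[
\dd\|w\|_H^2=\big(2\lb\alpha,w\rb+\nn q\nn^2+2\Psi_\zeta(y,w)\big)\dd t+2(w,q\dd W).
\]
Define
\[
\mathcal E\coloneqq\|w\|_H^2+2\Psi_\eta(Py,Pw).
\]
As $|\eta|\le\frac14$, we have $\frac12\|w\|_H^2\le\mathcal E\le\frac32\|w\|_H^2$. The operator $P$ maps $V^*$ into $H$, so $(Py,Pw)$ is an It\^o process in $H\times H$. We apply It\^o's formula to $\Psi_\eta(Py,Pw)=\sum_{k\le m_n}Y_k^n\Psi_{b_k}(Py,Pw)$ and obtain
\begin{equation}\label{eq:dE}
\dd\mathcal E=\big(2\lb\alpha,w\rb+\nn q\nn^2+2J_0+2J_1+2J_2+J_3\big)\dd t+\dd\mathcal M.
\end{equation}
Here $\mathcal M$ is a continuous local martingale with $\mathcal M(s)=0$ and, with all derivatives taken at $(Py,Pw)$,
\begin{align*}
J_0&=\Psi_\zeta(y,w)-\Psi_\zeta(Py,Pw),\\
J_1&=\big(\partial_y\Psi_\eta,P(a+\zeta(y))\big)+\big(\partial_w\Psi_\eta,P(\alpha+\zeta(x)-\zeta(y))\big),\\
J_2&=\sum_{k\le m_n}\Big[(\partial_y\Psi_{b_k},Pg^k)+(\partial_w\Psi_{b_k},Pq^k)\Big],\\
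J_3&=\sum_k\Psi_\eta''\big[(Pg^k,Pq^k),(Pg^k,Pq^k)\big].
\end{align*}

\emph{Step 3: estimates of $J_0,\dots,J_3$.} Apply \eqref{eq:Psi} along the segment from $(Py,Pw)$ to $(y,w)$. Since $\|(1-P)v\|_H\le h^{1/2}\|v\|_V$ for $v\in V$,
\[
|J_0|\le\xi\big(\|w\|_H^2\|y\|_V+2\|w\|_H\|w\|_V\big).
\]
For $J_1$ we use $\|P\|_{\cL(V^*,H)}\le h^{-1/2}$, $h^{-1/2}|\eta|\le\xi$, $|\eta||\zeta|\le\xi^2$ and \eqref{eq:bbounds}:
\[
|J_1|\le\|w\|_H^2\big(\xi\|a\|_{V^*}+\xi^2(1+\|y\|_V)\big)+2\|w\|_H\big(\xi\|\alpha\|_{V^*}+\xi^2\|w\|_V\big).
\]
For $J_2$ we apply \eqref{eq:square} to the linear maps $b\mapsto\partial_y\Psi_b$ and $b\mapsto\partial_w\Psi_b$:
\[
|J_2|\le\Lambda_0\big(\|w\|_H^2\nn g\nn+2\|w\|_H\nn q\nn\big).
\]
Finally, $|J_3|\le6\eps(\nn g\nn^2+\nn q\nn^2)$. By \eqref{eq:alphaq} and the definition of $\chi$, these bounds imply
\begin{equation}\label{eq:J}
|J_0|+|J_1|+|J_2|\le C\chi(\|w\|_V+\chi),\qquad\int_s^\tau|J_3|\dd t\le C\eps.
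\end{equation}

\emph{Step 4: a stochastic Gronwall argument.} Let $Z(t)=\|w(t)\|_H^2+\theta\int_s^t\|w\|_V^2\dd r$. Insert \eqref{eq:diss} and \eqref{eq:J} into \eqref{eq:dE}, and absorb $C\chi\|w\|_V$ by Young's inequality. Since $\chi^2\le3(\mu^2\|w\|_H^2+\|\bar f\|_{V^*}^2+\nn\bar g\nn^2)$, there is a constant $C_1$ such that
\[
Z(t)\le\tilde Z(t)\coloneqq C_1\eps+C_1\int_s^t\mu^2Z\dd r+2\mathcal M(t),\qquad t\in[s,\tau].
\]
It follows that $\one_{\Omega_0}\exp(-C_1\int_s^{t\wedge\tau}\mu^2\dd r)\tilde Z(t\wedge\tau)$ is a nonnegative local supermartingale with initial value at most $C_1\eps$. The maximal inequality and $\int_s^\tau\mu^2\dd r\le C$ yield, for $\delta\in(0,1)$,
\[
\P\big(\Omega_0\cap\{\|w\|_{\Mr(s,\tau)}>\delta\}\big)\le C\eps\delta^{-2}.
\]
On $\{\Theta(T)<R,\ \Delta(T)<\eps\}$ we have $\tau=T$ or $\|w\|_{\Mr(s,\tau)}=1$. Hence
\[
\P\big(\|w\|_{\Mr(s,T)}>\delta\big)\le C\eps\delta^{-2}+\P(\Theta(T)\ge R)+\P(\Delta(T)\ge\eps).
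\]
Let $n\to\infty$, then $\eps\downarrow0$, and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:WZ}}

From now on Assumptions \ref{ass:drift} and \ref{ass:noise} are in force, and $(b_k)$ is $\gamma$-summable only where this is stated. For $I\subset\N$ let $u_I$ be the solution of \eqref{eq:ito} with $(\cC_I,B_I)$ in place of $(\cC,B)$.

\begin{lemma}\label{lem:trunc}
If $\one_{I_n}\to\one_I$ pointwise on $\N$, then $u_{I_n}\to u_I$ in probability in $\Mr(0,T)$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:stability} with the zero sequence in the definition of $\zeta_n$, so that $\zeta_n=0$. Take $t_n=0$, $d_n=0$, $x_n=u_{I_n}$, $y_n=u_I$ and $(A_n,\Sigma_n)=(A-\frac12\cC_{I_n},B_{I_n})$. The constants are uniform by Lemmas \ref{lem:mono} and \ref{lem:itoform}. The residuals are $\bar g_n=B_I(u_I)-B_{I_n}(u_I)$ and $\bar f_n=\frac12D(u_I)\bar g_n$. They tend to zero by dominated convergence and \eqref{eq:Dbounds}.
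\end{proof}

\begin{proof}[Proof of Theorem \ref{th:WZ}]
(i) For fixed $n$, Lemma \ref{lem:pathwise} gives $u_{n,m}\to u_{n,\infty}$ in probability as $m\to\infty$. We may therefore replace each infinite $m_n$ by a sufficiently large integer. We may also assume $s_n\le1$. Put $T'=T+1$.

Apply Proposition \ref{prop:consistency} on $[0,T']$ to the It\^o triple $(u,-A(\cdot,u)+\frac12\cC(u),B(u))$. Since $D(u)B(u)=\cC(u)$, we obtain processes satisfying \eqref{eq:yn} with
\[
(y_n,a_n,g_n)\to(u,-A(\cdot,u),0)\quad\text{in probability in }\Z(0,T').
\]
For $t\in[s_n,T']$ put $x_n(t)=u_{n,m_n}(t-s_n)$ and $A_n(t,\cdot)=A(t-s_n,\cdot)$. The value $x_n(t)$ is a continuous function of $\zeta_n|_{[s_n,t]}$, so $x_n$ is adapted. It satisfies
\[
\dot x_n=-A_n(t,x_n)+\zeta_n(x_n),\qquad x_n(s_n)=u_0.
\]

We check the hypotheses of Proposition \ref{prop:stability} with $t_n=s_n$, $\Sigma_n=0$ and $d_n=0$. Clearly $\bar g_n=g_n\to0$. Since $u$ has continuous paths in $H$ and translations are continuous in $L^2$,
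\begin{equation}\label{eq:shift}
\|y_n-u(\cdot-s_n)\|_{\Mr(s_n,T')}\to0\quad\text{in probability}.
\end{equation}
In particular, $y_n(s_n)\to u_0$. With $\hat a(t)=A(t,u(t))$ we have
\[
\bar f_n=(a_n+\hat a)+\big(\hat a(\cdot-s_n)-\hat a\big)+\big(A_n(\cdot,y_n)-A_n(\cdot,u(\cdot-s_n))\big).
\]
The $L^2(s_n,T';V^*)$-norms of all three terms tend to zero in probability. For the second term we use continuity of translations, and for the third we use \eqref{eq:S2} and \eqref{eq:shift}. Hence $\|x_n-y_n\|_{\Mr(s_n,T')}\to0$ in probability. Together with \eqref{eq:shift} this proves (i).

(ii) For fixed $m$, the sequence $(\one_{\{k\le m\}}b_k)_k$ is $\gamma$-summable. By (i), $u_{n,m}\to u_{\{1,\dots,m\}}$ as $n\to\infty$. By Lemma \ref{lem:trunc}, $u_{\{1,\dots,m\}}\to u$ as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:support}}

\begin{proof}
Let $\mathcal K$ be the support of the law of $u$, and let $\mathcal R$ be the closed set described in the theorem. Fix a regularization with $s_n=0$. Each $u_{n,m}$ takes its values in $\mathcal R$. By Theorem \ref{th:WZ}(ii), $u\in\mathcal R$ a.s., and so $\mathcal K\subset\mathcal R$.

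For the converse, Lemma \ref{lem:pathwise} shows that it suffices to prove $u^\psi\in\mathcal K$ for bounded $\psi$ with values in some $\R^{m_0}$. We extend $\psi$ by zero. By the same lemma, $A^\psi\coloneqq A-\sum_k\psi_kb_k$ satisfies Assumption \ref{ass:drift}. For $m\ge m_0$ let $v_m$ be the solution of
\[
\dd v_m=\big(-A^\psi(t,v_m)+\tfrac12\cC_{>m}(v_m)\big)\dd t+B_{>m}(v_m)\dd W,\qquad v_m(0)=u_0.
\]
Lemma \ref{lem:trunc}, applied to $A^\psi$, gives $v_m\to u^\psi$ in probability. As $\mathcal K$ is closed, it remains to show that $v_m\in\mathcal K$ a.s.\ for fixed $m$.

We use Propositions \ref{prop:consistency} and \ref{prop:stability} for the $\gamma$-summable sequence $\hat b_k=-\one_{\{k\le m\}}b_k$, with $m_n=m\vee n$. The associated objects are
\[
\hat\zeta_n=-\sum_{k\le m}\dot W_k^nb_k,\qquad\hat B=-B_{\le m},\qquad\hat D=-D_{\le m},\qquad\hat\cC=\cC_{\le m}.
\]
Since $\hat D(v_m)B_{>m}(v_m)=0$, Proposition \ref{prop:consistency} provides processes with $\dd y_n=(a_n+\hat\zeta_n(y_n))\dd t+g_n\dd W$ and
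\begin{equation}\label{eq:supplim}
(y_n,a_n,g_n)\to\big(v_m,\ -A^\psi(\cdot,v_m)+\tfrac12\cC(v_m),\ B(v_m)\big)\quad\text{in probability in }\Z(0,T).
\end{equation}

Put $\varphi_n=\sum_{k\le m}(\psi_k-\dot W_k^n)e_k$. Let $\tau_n$ be the minimum of $T$ and the first time at which $\|\varphi_n\|_{L^2(0,t;U)}$ reaches a level $L_n$, chosen so large that $\P(\tau_n<T)\le1/n$. Let $x_n$ be the process of Theorem \ref{th:known}(b) for the pair $(A-\frac12\cC,B)$ and the control $\one_{[0,\tau_n]}\varphi_n$. Then $x_n\in\mathcal K$ a.s., $x_n(0)=u_0$, and
\[
\dd x_n=\big(-A^\psi(t,x_n)+\tfrac12\cC(x_n)+\hat\zeta_n(x_n)+d_n\big)\dd t+B(x_n)\dd W,
\]
where $d_n=-\one_{(\tau_n,T]}B(x_n)\varphi_n$. By \eqref{eq:bbounds}, $d_n$ has paths in $L^2(0,T;V^*)$, and it vanishes identically with probability at least $1-1/n$.

By \eqref{eq:supplim} and \eqref{eq:S2}, the hypotheses of Proposition \ref{prop:stability} hold with $t_n=0$ and $(A_n,\Sigma_n)=(A^\psi-\frac12\cC,B)$. Thus $x_n\to v_m$ in probability in $\Mr(0,T)$, and $v_m\in\mathcal K$ a.s.
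\end{proof}

\section{Application to fluid dynamics}\label{sec:fluid}

We first consider the abstract class of fluid models from \cite{CM} and \cite[\S5]{TV}, and then the Navier--Stokes equations.

\subsection{Abstract model}

Let
\begin{equation}\label{eq:fluid}
A(t,v)=A_0v-\Phi(v,v)-f(t),
\end{equation}
where $f\in L^2_{\rm loc}(\R_+;V^*)$ and $A_0\in\cL(V,V^*)$ satisfies $\lb A_0v,v\rb\ge\theta\|v\|_V^2-M\|v\|_H^2$ for some $\theta,M>0$. The map $\Phi\colon V_{3/4}\times V_{3/4}\to V^*$ is assumed to be bounded and bilinear, with $\lb\Phi(v,v),v\rb=0$ for $v\in V$.

\begin{theorem}\label{th:fluid}
Theorems \ref{th:WZ} and \ref{th:support} apply to the drift \eqref{eq:fluid} and every noise satisfying Assumption \ref{ass:noise}.
\end{theorem}

\begin{proof}
Conditions (1) and (2) of Assumption \ref{ass:drift} are clear. Condition (3) holds with $(\rho,\beta)=(1,\frac34)$ by bilinearity. Condition (4) follows from $\lb\Phi(v,v),v\rb=0$ and Young's inequality.
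\end{proof}

\subsection{Navier--Stokes equations with rough transport noise}

Let $\Dom\subset\R^2$ be open. Let $H$ and $V$ be the closures of the divergence free fields in $C_c^\infty(\Dom;\R^2)$ with respect to the norms of $L^2$ and $H^1$. Let $\Pi$ be the orthogonal projection of $L^2(\Dom;\R^2)$ onto $H$. For $\nu>0$ and $f\in L^2_{\rm loc}(\R_+;V^*)$ consider
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\dd u=\big[\nu\Delta u-(u\cdot\nabla)u-\nabla p+f\big]\dd t+\sum_{k\ge1}\big[(\sigma_k\cdot\nabla)u+M_ku+c_k-\nabla p_k\big]\circ\mathrm{d}W_k,\\
&\dv u=0,\qquad u|_{\partial\Dom}=0,\qquad u(0)=u_0.
\end{aligned}\right.
\end{equation}

\begin{assumption}\label{ass:NS}
The maps $\sigma_k\colon\Dom\to\R^2$ and $M_k\colon\Dom\to\R^{2\times2}$ are bounded and measurable, the distribution $\dv\sigma_k$ is a bounded function, $c_k\in H$, and
\[
\Big\|\sum_k\big(|\sigma_k|^2+|\dv\sigma_k|^2+|M_k|^2\big)\Big\|_{L^\infty(\Dom)}+\sum_k\|c_k\|_H^2<\infty.
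\]
\end{assumption}

We interpret \eqref{eq:NS} as \eqref{eq:ito} with
\[
\lb A(t,u),v\rb=\int_\Dom(\nu\nabla u-u\otimes u):\nabla v\dd x-\lb f(t),v\rb,\qquad b_k(u)=\Pi\big[(\sigma_k\cdot\nabla)u+M_ku\big]+c_k.
\]

\begin{theorem}[2D Navier--Stokes equations with no-slip boundary conditions]\label{th:NS}
Let Assumption \ref{ass:NS} hold, and let $u_0\in H$ and $T>0$. Then \eqref{eq:NS} has a unique global solution $u$, and the following hold in $C([0,T];H)\cap L^2(0,T;V)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The support of the law of $u$ is the closure of the set of solutions of \eqref{eq:control}.
\item For every regularization, $u_{n,m}\to u$ in probability as first $n\to\infty$ and then $m\to\infty$.
\item If $\sum_k\gamma_k(\sigma_k,\dv\sigma_k,M_k)$ converges in $L^2(\Omega;L^\infty(\Dom))$, for instance if the sum is finite, then $u_{n,m_n}\to u$ in probability for every sequence $m_n\to\infty$ in $\N\cup\{\infty\}$.
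\end{enumerate}
\end{theorem}

\begin{proof}
Extension by zero and interpolation give $V_{3/4}=[H,V]_{1/2}\hookrightarrow H^{1/2}(\R^2;\R^2)\hookrightarrow L^4(\R^2;\R^2)$. Hence $\lb\Phi(u,\tilde u),v\rb=\int_\Dom(u\otimes\tilde u):\nabla v\dd x$ defines a bounded bilinear map from $V_{3/4}\times V_{3/4}$ to $V^*$. The identity $\lb\Phi(v,v),v\rb=0$ holds for divergence free test fields, and so for all $v\in V$. Thus the drift has the form \eqref{eq:fluid}. Put
\[
S_ku=\Pi\big[(\sigma_k\cdot\nabla)u+\tfrac12(\dv\sigma_k)u\big],\qquad G_k(u)=\Pi\big[M_ku-\tfrac12(\dv\sigma_k)u\big]+c_k.
\]
For a divergence free test field $v$, the definition of $\dv\sigma_k$ gives
\[
2(S_kv,v)=\int_\Dom\big(\sigma_k\cdot\nabla|v|^2+(\dv\sigma_k)|v|^2\big)\dd x=0.
\]
By density this holds for all $v\in V$. The maps $G_k$ are affine, and the bounds in Assumption \ref{ass:noise} follow by integrating the pointwise bound in Assumption \ref{ass:NS}. Under the condition in (iii), $(b_k)$ is $\gamma$-summable. Now apply Theorem \ref{th:fluid}.
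\end{proof}

Assumption \ref{ass:NS} allows spatially homogeneous divergence free noise on $\R^2$ with finite pointwise variance, such as Kraichnan noise with any positive H\"older exponent. For Lie transport noise one takes $M_ku=\sum_ju^j\nabla\sigma_k^j$.

\begin{remark}
The same splitting of $b_k$ applies to
\[
\dd u=\dv(\mathsf a\nabla u)\dd t+\sum_k(\sigma_k\cdot\nabla u)\circ\mathrm{d}W_k
\]
on an open set $\Dom\subset\R^d$, with $V=H_0^1(\Dom)$ and $H=L^2(\Dom)$. Hence Theorems \ref{th:WZ} and \ref{th:support} hold for this equation whenever $\mathsf a=\mathsf a(x)$ is bounded, measurable and uniformly elliptic and $\sum_k(|\sigma_k|^2+|\dv\sigma_k|^2)$ is bounded.
\end{remark}

\appendix
\section{}

We collect the standard tools used above. Let $L\ge1$ be the self-adjoint operator in $H$ with domain $V$ and $\|Lv\|_H=\|v\|_V$. Then $\|x\|_{V^*}=\|L^{-1}x\|_H$ for $x\in H$. For $h\in(0,1]$ put $P_h\coloneqq\one_{[1,h^{-1/2}]}(L)$. These projections need not have finite rank.

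\begin{lemma}\label{lem:proj}
The operators $P_h$ are contractions on $V$, $H$ and $V^*$, and they converge strongly to the identity on each of these spaces as $h\downarrow0$. Moreover,
\[
\|P_h\|_{\cL(H,V)},\ \|P_h\|_{\cL(V^*,H)}\le h^{-1/2},\qquad\|1-P_h\|_{\cL(V,H)},\ \|1-P_h\|_{\cL(H,V^*)}\le h^{1/2},
\]
and $\|(1-P_h)x\|_H+h^{1/2}\|P_hx\|_V\to0$ uniformly for $x$ in compact subsets of $H$.
\end{lemma}

\begin{proof}
The bounds and the strong convergence follow from the spectral theorem. If $\mu_x$ is the spectral measure of $x\in H$, then $h\|P_hx\|_V^2=\int\one_{\{h\lambda^2\le1\}}h\lambda^2\dd\mu_x(\lambda)\to0$ by dominated convergence. The convergence is uniform on compact sets because $1-P_h\colon H\to H$ and $h^{1/2}P_h\colon H\to V$ are contractions.
\end{proof}

We use two versions of It\^o's formula. The first is the energy identity of \cite{Pa}, see also \cite[Lem.\ A.3]{TV}: for every It\^o triple $(u,a,g)$ on $[s,T]$, a.s.\ for all $t\in[s,T]$,
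\begin{equation}\label{eq:energy}
\|u(t)\|_H^2=\|u(s)\|_H^2+\int_s^t\big(2\lb a,u\rb+\nn g\nn^2\big)\dd r+2\int_s^t(u,g\dd W).
\end{equation}
The second is a special case of \cite[Th.\ 2.4]{BNVW}. Let $E_1,E_2$ be separable Hilbert spaces and let $\Upsilon\in C^2(E_1;E_2)$. Suppose that $\dd X=a\dd t+g\dd W$ in $E_1$, where $a$ and $g$ are progressively measurable with paths in $L^1(s,T;E_1)$ and $L^2(s,T;\cL_2(U,E_1))$. Then
\[
\dd\Upsilon(X)=\Big(\Upsilon'(X)a+\tfrac12\sum_k\Upsilon''(X)[g^k,g^k]\Big)\dd t+\Upsilon'(X)g\dd W.
\]

\end{document}
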